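\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\DDD}{\mathcal{D}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\greenD}{\mathrel{\mathcal{D}}}
\newcommand{\greenL}{\mathrel{\mathcal{L}}}
\newcommand{\greenR}{\mathrel{\mathcal{R}}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}

\title{Forbidden Subalgebras for Categorical Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinyon and Leech showed that a skew lattice is categorical exactly when it omits the skew chains $\mathbf{X}_n$ and $\mathbf{Y}_n$, $2\leq n\leq\omega$. We give a short proof that takes place inside the given skew lattice. Each forbidden algebra is a direct product whose join has been twisted by a permutation, and its embedding is given by a single formula.
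\end{abstract}

\maketitle

\section{Introduction and Background}

A \defn{skew lattice} $\mathbf{S}=(S;\lor,\land)$ is a set with two associative, idempotent operations that are linked by the absorption laws, which we take in the form
\begin{equation}\label{eqn:dual}
x\land y=x\ \Leftrightarrow\ x\lor y=y
\qquad\text{and}\qquad
x\land y=y\ \Leftrightarrow\ x\lor y=x\,.
\end{equation}
In its \defn{natural partial order}, $x\geq y$ means $x\land y=y=y\land x$, that is, $x\lor y=x=y\lor x$. Its \defn{Green's relations} are the equivalences
\begin{alignat*}{2}
x\greenL y&\ \Leftrightarrow\ (x\land y=x\ \&\ y\land x=y)
 &&\ \Leftrightarrow\ (x\lor y=y\ \&\ y\lor x=x)\,,\\
x\greenR y&\ \Leftrightarrow\ (x\land y=y\ \&\ y\land x=x)
 &&\ \Leftrightarrow\ (x\lor y=x\ \&\ y\lor x=y)\,,\\
x\greenD y&\ \Leftrightarrow\ (x\land y\land x=x\ \&\ y\land x\land y=y)
 &&\ \Leftrightarrow\ (x\lor y\lor x=x\ \&\ y\lor x\lor y=y)\,.
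\end{alignat*}
One calls $\mathbf{S}$ \defn{left-handed} if $\DDD=\LLL$ and \defn{right-handed} if $\DDD=\RRR$. Reversing the arguments of both operations produces the \defn{mirror image} of $\mathbf{S}$. This interchanges $\LLL$ and $\RRR$, and leaves $\geq$ and $\DDD$ unchanged.

The definition of a categorical skew lattice rests on two basic results of Leech. The first is the First Decomposition Theorem \cite[Theorem 1.7]{Leec89}: \emph{$\DDD$ is a congruence, $\mathbf{S}/\DDD$ is a lattice, and the $\DDD$-classes are rectangular, meaning that}
\begin{equation}\label{eqn:rect}
x\greenD y\quad\Rightarrow\quad x\land y=y\lor x\,.
\end{equation}
The second \cite[\S1]{Leec93} concerns comparable $\DDD$-classes $A>B$ and their \defn{cosets}, the sets $\{x\land b\land x\mid x\in A\}$ for $b\in B$ and $\{y\lor a\lor y\mid y\in B\}$ for $a\in A$. \emph{The former partition $B$ and the latter partition $A$. Between the coset of $a$ and the coset of $b$, the relation $>$ is a bijection, given by $x\mapsto x\land b\land x$ with inverse $y\mapsto y\lor a\lor y$. These} \defn{coset bijections}\emph{, together with the operations within $A$ and within $B$, determine the operations on $A\cup B$.} In particular, a pair $a>b$ belongs to exactly one coset bijection $\varphi_{a,b}$, and for $u\in A$ and $v\in B$,
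\begin{equation}\label{eqn:phi}
\varphi_{a,b}(u)=v\quad\Leftrightarrow\quad v=u\land b\land u\ \text{ and }\ u=v\lor a\lor v\,.
\end{equation}

Following \cite{Leec93}, $\mathbf{S}$ is \defn{categorical} if, for all $\DDD$-classes $A>B>C$, each nonempty composite of a coset bijection from $A$ to $B$ with one from $B$ to $C$ is again a coset bijection. Here composition is that of partial maps. The property is unaffected by passing to the mirror image.

Kinyon and Leech \cite[Theorem 3.3]{KL} characterized this property by two families of forbidden subalgebras, $\mathbf{X}_n$ and $\mathbf{Y}_n$. They settle the left-handed case by analyzing the cosets and connected components in the middle class of a chain $A>B>C$. The general case then calls for three more results: categorical skew lattices form a variety, $\mathbf{S}$ is a fibred product of $\mathbf{S}/\RRR$ and $\mathbf{S}/\LLL$, and chains of three $\DDD$-classes in these quotients lift back to $\mathbf{S}$. The account in Leech's monograph \cite[Theorem 5.4.5]{Leec20} also begins with the left-handed case, generating the middle class step by step.

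Our purpose is to prove the whole theorem (Theorem \ref{thm:main} below) from the background just recalled. There are two simplifications. In Section \ref{sec:onesided}, the rectangular law \eqref{eqn:rect} turns any failure of the categorical property into a one-sided failure in $\mathbf{S}$ itself, so that none of the three additional results is needed. In Section \ref{sec:forbidden}, we present $\mathbf{X}_n$ as a twisted direct product. Its operations are then visibly associative, and two one-line identities replace the analysis of components.

\section{One-sided failures}\label{sec:onesided}

We first put the definition in terms of elements. This criterion is known (see \cite[\S2]{KL} or \cite[\S5.4]{Leec20}), and we include a proof.

\begin{proposition}\label{prp:criterion}
A skew lattice is categorical if and only if
\begin{equation}\label{eqn:criterion}
a>b>c\ \text{ and }\ \varphi_{a,c}(u)=w\quad\Rightarrow\quad u\land b\land u=w\lor b\lor w\,.
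\end{equation}
\end{proposition}

\begin{proof}
The nonempty composites are the maps $\varphi_{b,c}\circ\varphi_{a,b}$ with $a>b>c$. Such a map sends $a$ to $c$, so it is a coset bijection exactly when it equals $\varphi_{a,c}$.

Take $u\greenD a$ and $w\greenD c$, and set $p=u\land b\land u$ and $q=w\lor b\lor w$; both lie in the $\DDD$-class of $b$. For $x,y\leq a$ we have $x\land u\land y=x\land a\land u\land a\land y=x\land y$. Deleting the two inner occurrences of $u$ in this way gives $p\land c\land p=u\land c\land u$. Dually, $q\lor a\lor q=w\lor a\lor w$. Hence by \eqref{eqn:phi},
\begin{align*}
\varphi_{b,c}(\varphi_{a,b}(u))=w
&\quad\Leftrightarrow\quad p=q,\quad w=p\land c\land p\ \text{ and }\ u=q\lor a\lor q\\
&\quad\Leftrightarrow\quad p=q\ \text{ and }\ \varphi_{a,c}(u)=w\,.
\end{align*}
Thus the composite equals $\varphi_{a,c}$ exactly when $\varphi_{a,c}(u)=w$ always forces $p=q$.
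\end{proof}

The equation in \eqref{eqn:criterion} splits into a left half and a right half. (For the related splitting of cosets into left and right cosets, see \cite{PCCV}.)

\begin{lemma}\label{lem:onesided}
If $\mathbf{S}$ is not categorical, then $\mathbf{S}$ or its mirror image has elements $a_1>b>c_1$ and $a_2,c_2$ such that $a_2\land b\neq b\lor c_2$ and
\begin{equation}\label{eqn:frame}
a_1\greenL a_2\,,\qquad c_1\greenL c_2\,,\qquad a_2\land c_1=c_2\,,\qquad a_1\lor c_2=a_2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b,c,u,w$ violate \eqref{eqn:criterion}. By idempotency and \eqref{eqn:rect},
\begin{align*}
u\land b\land u&=(u\land b)\land(b\land u)\,,\\
w\lor b\lor w&=(w\lor b)\lor(b\lor w)=(b\lor w)\land(w\lor b)\,.
\end{align*}
So $u\land b\neq b\lor w$ or $b\land u\neq w\lor b$. The mirror image interchanges these alternatives, and we may assume the first. Using \eqref{eqn:rect} again, put
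\[
a_1=a\,,\qquad c_1=c\,,\qquad a_2=u\land a=a\lor u\,,\qquad c_2=w\land c=c\lor w\,.
\]
Then $a_1\greenL a_2$ and $c_1\greenL c_2$, since $a\land u\land a=a$ and $c\land w\land c=c$. Also $a_2\land b=u\land b\neq b\lor w=b\lor c_2$. Finally, idempotency and \eqref{eqn:phi} give
\begin{align*}
a_2\land c_1&=u\land c=(u\land c\land u)\land c=w\land c=c_2\,,\\
a_1\lor c_2&=a\lor w=a\lor(w\lor a\lor w)=a\lor u=a_2\,.\qedhere
\end{align*}
\end{proof}

\section{Twisted products and forbidden subalgebras}\label{sec:forbidden}

Conditions \eqref{eqn:frame} provide two ways to carry one interval onto another, one by meets and one by joins. These maps appear for left-handed skew chains in \cite[Lemma 3.1]{KL}. They are inverted just as in Green's lemma for semigroups.

\begin{lemma}\label{lem:intervals}
In any skew lattice, let $a_1\geq c_1$ and $a_2,c_2$ satisfy \eqref{eqn:frame}, and put $I_i=\{x\mid a_i\geq x\geq c_i\}$.
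\begin{enumerate}[label=\emph{\roman*)}]
\item For $x,y\in I_1$ and $i,j\in\{1,2\}$,
\[
(a_i\land x)\land(a_j\land y)=a_i\land(x\land y)
\quad\text{and}\quad
(x\lor c_i)\lor(y\lor c_j)=(x\lor y)\lor c_j\,.
\]
\item The maps $f(x)=a_2\land x$ and $g(x)=x\lor c_2$ are bijections from $I_1$ to $I_2$. Both send $a_1$ to $a_2$ and $c_1$ to $c_2$, and $f(x)\greenL x\greenL g(x)$ for all $x\in I_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in I_1$ we have $x\land a_j=x\land a_1\land a_j=x$ and $c_i\lor x=c_i\lor c_1\lor x=x$. This yields both (i) and $f(x)\greenL x\greenL g(x)$. The values of $f$ and $g$ at $a_1$ and $c_1$ are read off from \eqref{eqn:frame}. By (i), $f$ preserves $\land$ and $g$ preserves $\lor$, so each preserves $\geq$. Hence $a_2\geq c_2$, and both maps take $I_1$ into $I_2$.

Next, $a_1\land c_2=a_1\land a_2\land c_1=c_1$ and $a_2\lor c_1=a_1\lor c_2\lor c_1=a_1$, so the hypotheses are symmetric in the two subscripts. Therefore $y\mapsto a_1\land y$ and $y\mapsto y\lor c_1$ take $I_2$ into $I_1$. They are inverse to $f$ and $g$ respectively, because $a_i\land a_j=a_i$ and $c_j\lor c_i=c_i$.
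\end{proof}

By (i), each operation is that of a direct product, but the coordinates are supplied by $f$ for the meet and by $g$ for the join. The forbidden algebras model this discrepancy.

\begin{example}\label{exm:XY}
Let $2\leq n\leq\omega$, and let $\mathbb{Z}_n$ be the integers modulo $n$, with $\mathbb{Z}_\omega=\mathbb{Z}$. On $M_n=\{\top\}\cup\mathbb{Z}_n\cup\{\bot\}$ define a height by $h(\top)=2$, $h(k)=1$ for $k\in\mathbb{Z}_n$, and $h(\bot)=0$. Let a meet be its leftmost argument of least height, and a join its rightmost argument of greatest height. These operations are associative and idempotent, and hence so are the product operations
\[
(x,i)\land(y,j)=(x\land y,\,i)\qquad\text{and}\qquad(x,i)\sqcup(y,j)=(x\lor y,\,j)
\]
on $M_n\times\{1,2\}$. Let $\tau$ be the permutation of this set that sends $(k,2)$ to $(k+1,2)$ for $k\in\mathbb{Z}_n$ and fixes everything else. Keeping the meet and twisting the join, define
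\[
\mathbf{X}_n=(M_n\times\{1,2\};\lor,\land)\,,\qquad\text{where}\quad p\lor q=\tau^{-1}(\tau p\sqcup\tau q)\,.
\]
The new join is isomorphic to $\sqcup$, so it too is associative and idempotent. For $p=(x,i)$ and $q=(y,j)$,
\begin{align*}
p\land q=p&\ \Leftrightarrow\ p\sqcup q=q\ \Leftrightarrow\ h(x)\leq h(y)\,,\\
p\land q=q&\ \Leftrightarrow\ p\sqcup q=p\ \Leftrightarrow\ p=q,\text{ or else }i=j\text{ and }h(x)>h(y)\,.
\end{align*}
The conditions on the right are invariant under $\tau$, so $\sqcup$ may be replaced here by $\lor$. Thus \eqref{eqn:dual} holds and $\mathbf{X}_n$ is a skew lattice. Its three levels $A>B>C$ are both its $\DDD$-classes and its $\LLL$-classes, so it is left-handed. Its mirror image is $\mathbf{Y}_n$.

To recover the notation of \cite[Example 3.2]{KL}, write $a_i=(\top,i)$, $c_i=(\bot,i)$ and $b_{2k+i}=(k,i)$, reading the last subscript modulo $2n$ when $n$ is finite. The order is then given by $a_i>b_{2k+i}>c_i$, and
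\begin{equation}\label{eqn:steps}
\begin{aligned}
a_2\land b_{2k+1}&=b_{2k+2}\,,&\qquad a_1\land b_{2k+2}&=b_{2k+1}\,,\\
b_{2k+1}\lor c_2&=b_{2k}\,,& b_{2k}\lor c_1&=b_{2k+1}\,.
\end{aligned}
\end{equation}
So the cosets of $A$ in $B$ are the pairs $\{b_{2k+1},b_{2k+2}\}$ and those of $C$ in $B$ are the pairs $\{b_{2k},b_{2k+1}\}$, while each of $A$ and $C$ is a single coset relative to either other class. These are the data by which Kinyon and Leech define $\mathbf{X}_n$.
\end{example}

\begin{theorem}[Kinyon and Leech]\label{thm:main}
Let $\mathbf{S}$ be a skew lattice, and let $n$ range over $2\leq n\leq\omega$.
\begin{enumerate}[label=\emph{\roman*)}]
\item $\mathbf{S}$ is categorical if and only if no $\mathbf{X}_n$ and no $\mathbf{Y}_n$ embeds in $\mathbf{S}$.
\item If $\mathbf{S}$ is left-handed \emph{[}right-handed\emph{]}, then it is categorical if and only if no $\mathbf{X}_n$ \emph{[}no $\mathbf{Y}_n$\emph{]} embeds in $\mathbf{S}$.
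\item No algebra in the list of all $\mathbf{X}_n$ and $\mathbf{Y}_n$ embeds in a different one.
\end{enumerate}
\end{theorem}

\begin{proof}
In $\mathbf{X}_n$ we have $a_1>b_1>c_1$, $a_2\land c_1\land a_2=c_2$ and $c_2\lor a_1\lor c_2=a_2$, whereas
\[
a_2\land b_1\land a_2=b_2\neq b_0=c_2\lor b_1\lor c_2\,.
\]
The same relations hold in $\mathbf{Y}_n$. So \eqref{eqn:criterion} fails in every skew lattice containing either algebra.

Conversely, suppose $\mathbf{S}$ is not categorical. After passing to the mirror image if necessary, take elements as in Lemma \ref{lem:onesided}; it suffices to embed some $\mathbf{X}_n$. By Lemma \ref{lem:intervals}(ii), $\sigma=g^{-1}\circ f$ is a permutation of $I_1$ that fixes $a_1$ and $c_1$ and keeps each element in its $\LLL$-class. Since $f(b)\neq g(b)$, the orbit $\{\sigma^k(b)\mid k\in\mathbb{Z}\}$ has some size $n$ with $2\leq n\leq\omega$. Its elements are $\LLL$-related and lie strictly between $a_1$ and $c_1$. We may therefore identify $M_n$ with a subalgebra contained in $I_1$, by setting $\top=a_1$, $k=\sigma^k(b)$ and $\bot=c_1$. Then $\tau(x,2)=(\sigma(x),2)$ for all $x\in M_n$. Define $F,G:M_n\times\{1,2\}\to S$ by
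\[
F(x,i)=a_i\land x\qquad\text{and}\qquad G(x,i)=x\lor c_i\,.
\]
Lemma \ref{lem:intervals}(i) says that $F$ preserves $\land$ and that $G$ carries $\sqcup$ to $\lor$. Moreover $F=G\circ\tau$, because $F(x,1)=x=G(x,1)$ and $f=g\circ\sigma$. Hence
\[
F(p\lor q)=G(\tau p\sqcup\tau q)=G(\tau p)\lor G(\tau q)=F(p)\lor F(q)\,,
\]
and $F:\mathbf{X}_n\to\mathbf{S}$ is a homomorphism. It maps $M_n\times\{i\}$ injectively into $I_i$ for each $i$. A common element of $I_1$ and $I_2$ would give $a_2\geq c_1$, hence $c_2=c_1$ and $a_2=a_1$ by \eqref{eqn:frame}, and so $f(b)=b=g(b)$, a contradiction. Thus $F$ is an embedding, which proves (i).

Each $\mathbf{X}_n$ has distinct $\LLL$-related elements, so it embeds in no right-handed skew lattice. Likewise $\mathbf{Y}_n$ embeds in no left-handed one. Hence (ii) follows from (i), and by mirror symmetry (iii) reduces to the case of an embedding $\mathbf{X}_m\to\mathbf{X}_n$. Here we argue by generation, as in \cite[\S5.4]{Leec20}. Every element of $\mathbf{X}_m$ lies on a three-element chain, so the embedding preserves heights. Its image thus contains $a_1,a_2,c_1,c_2$ and some $b_j$, and then by \eqref{eqn:steps} every $b_j$. The embedding is onto, and counting elements gives $m=n$.
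\end{proof}

\end{document}
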